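\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\astab}{astab}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title[Persistence for polymatroidal ideals]{An elementary proof of the persistence property of polymatroidal ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{13C13, 13F99, 05E40}
\keywords{Associated prime ideals, polymatroidal ideals, exchange property}

\begin{abstract}
The persistence property of polymatroidal ideals, a theorem of Herzog, Rauf and Vladoiu, is deduced from an extremal choice and one application of the exchange property. No localization or homological algebra is used, nor the fact that powers of polymatroidal ideals are polymatroidal. Short proofs are also given for their description of the stable set of associated prime ideals, and for its explicit form, with the index of stability, in the transversal and Veronese type cases.
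\end{abstract}
\maketitle

\section*{Introduction}

For an ideal $I$ of a Noetherian ring $R$, write $\Ass(I)$ for the set of primes associated to $R/I$. By a theorem of Brodmann \cite{Br}, the sequence $\Ass(I^k)$ is eventually constant. Its final value is the {\em stable set} $\Ass^\infty(I)$, and the least $k\geq 1$ from which it is constant is the {\em index of stability} $\astab(I)$. The ideal has the {\em persistence property} if $\Ass(I^k)\subset\Ass(I^{k+1})$ for every $k\geq 1$.

Herzog, Rauf and Vladoiu \cite[Proposition 2.3]{HRV} proved that every polymatroidal ideal has the persistence property. Their proof has four ingredients:
\begin{enumerate}
\item[(i)] monomial localizations of polymatroidal ideals are polymatroidal, which they derive from the symmetric exchange theorem;
\item[(ii)] products of polymatroidal ideals are polymatroidal \cite[Theorem 5.3]{CH};
\item[(iii)] polymatroidal ideals have linear resolutions;
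\item[(iv)] if all powers of an ideal have linear resolutions, then their depth does not increase.
\end{enumerate}
Herzog and Qureshi \cite[Propositions 1.2 and 2.4]{HQ} keep (i)--(iii) and replace (iv) by a degree count: Koszul homology determines the degree of a socle element, and this degree is so small that multiplication by a generator gives a socle element for the next power. Persistence also follows from Ratliff's work \cite{Ra} on normal ideals, once one knows Villarreal's theorem \cite{Vi} that polymatroidal ideals are normal. The proof of normality in \cite{HRV} uses (ii) and the normality of base rings.

In Section 1 we prove persistence without any of these results. The whole proof consists of Lemma~\ref{key} and Theorem~\ref{main}. The last step is the degree count of Herzog and Qureshi, who were inspired by \cite{MMV}. The degree bound in Lemma~\ref{key} is also known as a consequence of (i)--(iii), see \cite[Theorem 1.1 and Proposition 2.1]{HV}. Our contribution is its direct proof, which is considerably shorter than the proof of (ii) alone in \cite{CH}. From that proof we borrow the device of comparing two products factor by factor, and the extremal choice is in the spirit of the augmentation arguments of matroid theory.

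In Section 2 we recover the rank criterion for the stable set, which in \cite{HRV} rests on the Cohen--Macaulay property of the Rees ring and on theorems of Huneke and Eisenbud--Huneke. Sections 3 and 4 determine the associated primes of all powers, and hence the index of stability, for transversal polymatroidal ideals and for ideals of Veronese type. The results of \cite{HRV} on depth are neither used nor reproved. Statements in \cite{HQ}, \cite{HRV} and \cite{HV} are numbered as in the arXiv versions.

\section{From the exchange property to persistence}

Let $S=K[x_1,\ldots,x_n]$, where $K$ is a field. All ideals are assumed to be nonzero. For a monomial $u$ and $A\subset[n]$, let $u(i)$ be the exponent of $x_i$ in $u$, and put $u(A)=\sum_{i\in A}u(i)$ and $P_A=(x_i : i\in A)$. For a monomial ideal $J$, with minimal monomial generating set $G(J)$, put
\[
\tau_J(A)=\min\{u(A) : u \text{ is a monomial in } J\}.
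\]
Clearly $\tau_{JL}=\tau_J+\tau_L$ for monomial ideals $J$ and $L$. We use one textbook fact \cite[Section 1.3]{HH}: each associated prime of a monomial ideal $J$ has the form $P_A=J:w$ for some $A\subset[n]$ and some monomial $w$.

A proper monomial ideal $I$ generated in one degree is {\em polymatroidal} if it has the {\em exchange property}: whenever $u,v\in G(I)$ and $u(i)>v(i)$, there is an index $l$ with $u(l)<v(l)$ and $x_lu/x_i\in G(I)$. Replacing $u$ by $x_lu/x_i$ decreases the distance $\dist(u,v)=\sum_p|u(p)-v(p)|$.

\begin{Lemma}
\label{key}
Let $J=I_1\cdots I_r$ be a product of polymatroidal ideals, let $A\subset[n]$ be non-empty, and let $w$ be a monomial with $wP_A\subset J$. Then $J:w=P_A$ if and only if $w(A)<\tau_J(A)$.
\end{Lemma}

\begin{proof}
Multiplying $w$ by a monomial outside $P_A$ does not change $w(A)$. Hence $w(A)<\tau_J(A)$ implies $J:w=P_A$.

Conversely, let $J:w=P_A$. By a {\em product} we mean a monomial $u$ together with a factorization $u=u_1\cdots u_r$, where $u_t\in G(I_t)$. For every product $u$ we have $u/\gcd(u,w)\in J:w=P_A$, that is,
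\begin{equation}
\label{excess}
u(i)>w(i)\quad\text{for some } i\in A.
\end{equation}
Suppose that $w(A)\geq\tau_J(A)$. Then the set $U$ of products $u$ with $u(A)\leq w(A)$ is non-empty. Among the monomials $\gcd(u,w)$ with $u\in U$, fix one of largest degree and call it $g$. For the corresponding $u$, (\ref{excess}) gives $g(A)<u(A)\leq w(A)$, so $g(j)<w(j)$ for some $j\in A$. Since $x_jw\in J$, we may fix a product $v$ dividing $x_jw$. Now choose $u\in U$ with $\gcd(u,w)=g$ for which $\sum_t\dist(u_t,v_t)$ is least.

Take $i$ as in (\ref{excess}). Then $g(i)=w(i)$, so $i\neq j$, and therefore $v(i)\leq w(i)<u(i)$. Thus $u_t(i)>v_t(i)$ for some $t$. An exchange in the factor $u_t$ gives a product $u'=x_lu/x_i$ with a smaller sum of distances. We have $u'\in U$ because $i\in A$. Moreover $g$ divides $u/x_i$ because $g(i)<u(i)$, so $\gcd(u',w)=g$ by the maximality of $\deg g$. This contradicts the choice of $u$.
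\end{proof}

\begin{Theorem}
\label{main}
Let $J$ be a product of polymatroidal ideals and $L$ any monomial ideal. Then $\Ass(J)\subset\Ass(JL)$. In particular, every polymatroidal ideal $I$ satisfies $\Ass(I^k)\subset\Ass(I^{k+1})$ for all $k\geq 1$.
\end{Theorem}

\begin{proof}
Let $P_A=J:w$ with $w$ a monomial, and choose a monomial $f\in L$ with $f(A)=\tau_L(A)$. Then $wfP_A\subset JL$, and $(wf)(A)<\tau_J(A)+\tau_L(A)=\tau_{JL}(A)$ by Lemma~\ref{key}. So no monomial outside $P_A$ multiplies $wf$ into $JL$, and $JL:wf=P_A$. For the last assertion take $J=I^k$ and $L=I$.
\end{proof}

This completes the proof of persistence. The lemma also yields the primary decomposition of Herzog and Vladoiu \cite{HV}, which is a polymatroid form of Edmonds' base packing theorem \cite{Ed}, and the strong persistence property $I^{k+1}:I=I^k$ of \cite{HQ}.

\begin{Corollary}
\label{decomposition}
For $J$ and $L$ as in Theorem~\ref{main} one has $JL:L=J$, and
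\[
J=\bigcap_{P_A\in\Ass(J)}P_A^{\tau_J(A)}
\]
is an irredundant primary decomposition.
\end{Corollary}

\begin{proof}
Clearly $J$ is contained in $JL:L$ and in the intersection. Let $m\notin J$ be a monomial. An associated prime of $J:m$ has the form $P_A=J:w$ for a monomial multiple $w$ of $m$. Then $P_A\in\Ass(J)$, and $m(A)\leq w(A)<\tau_J(A)$ by Lemma~\ref{key}. Hence $m\notin P_A^{\tau_J(A)}$, and $mf\notin JL$ for $f$ as in the preceding proof. The decomposition is irredundant since it has just one component for each associated prime.
\end{proof}

\section{The stable set}

By Theorem~\ref{main}, the stable set of a polymatroidal ideal $I$ is $\bigcup_k\Ass(I^k)$. To identify its members we need a supply of monomials $w$ as in Lemma~\ref{key}. We use those attached to spanning trees in the proof of \cite[Theorem 3.3]{HRV}. The {\em intersection graph} of non-empty sets $F_1,\ldots,F_r\subset[n]$ has vertex set $[r]$, two vertices $s\neq t$ being adjacent when $F_s\cap F_t\neq\emptyset$.

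\begin{Lemma}
\label{glue}
If the intersection graph of $F_1,\ldots,F_r$ is connected and $A=\bigcup_tF_t$, then $zP_A\subset P_{F_1}\cdots P_{F_r}$ for some monomial $z$ of degree $r-1$.
\end{Lemma}

\begin{proof}
Order the sets so that each one after the first meets an earlier one. For $r=1$ take $z=1$. For $r>1$ put $C=\bigcup_{t<r}F_t$ and $J=\prod_{t<r}P_{F_t}$. By induction $z'P_C\subset J$ for a monomial $z'$ of degree $r-2$. Take $z=x_lz'$ with $l\in C\cap F_r$. Then $zP_C\subset JP_{F_r}$ since $x_l\in P_{F_r}$, and $zP_{F_r}\subset JP_{F_r}$ since $z\in J$.
\end{proof}

Fix a polymatroidal ideal $I$ and a non-empty set $A\subset[n]$. For a monomial $u$ put $\bar u=(u(i))_{i\in A}\in\mathbb{Q}^A$, and denote the unit vectors of $\mathbb{Q}^A$ by $\varepsilon_i$. Let $M_A$ be the matrix whose rows are the componentwise minimal elements of $\{\bar u : u\in G(I)\}$. The equivalence of (a) and (b) below is \cite[Algorithm 2.6]{HRV}. The bound in (c), and the use of the graph $\Gamma$ in the proof, follow \cite[Corollary 3.4 and Lemma 4.2]{HQ}.

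\begin{Theorem}
\label{stable}
The following are equivalent:
\begin{enumerate}
\item[(a)] $P_A\in\Ass^\infty(I)$;
\item[(b)] $\rank M_A=|A|$;
\item[(c)] $P_A\in\Ass(I^k)$ for $k=\max\{1,|A|-1\}$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Put $\tau=\tau_I(A)$ and $B=\{u\in G(I) : u(A)=\tau\}$. Let $\Gamma$ be the graph on $A$ in which $i\neq l$ are adjacent if $x_iy,x_ly\in B$ for some monomial $y$.

Let $u\in B$ and $v\in G(I)$. If $u(i)>v(i)$ for some $i\in A$, an exchange gives a generator $x_lu/x_i$ closer to $v$. The minimality of $\tau$ forces $l\in A$, so this generator lies in $B$ and $\{i,l\}$ is an edge of $\Gamma$. Repeating this step, we reach $u'\in B$ with $\overline{u'}\leq\bar v$. Hence the rows of $M_A$ are exactly the vectors $\bar u$ with $u\in B$. If $v\in B$, then $\overline{u'}=\bar v$. So the difference of any two rows is a sum of vectors $\varepsilon_i-\varepsilon_l$ with $\{i,l\}$ an edge. These vectors span a space of dimension $|A|-c$, where $c$ is the number of components of $\Gamma$. Therefore
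\begin{equation}
\label{rank}
\rank M_A\leq |A|-c+1.
\end{equation}

(a)$\Rightarrow$(b): Let $P_A=I^k:w$ with $w$ a monomial, and let $j\in A$. Choose $u_1,\ldots,u_k\in G(I)$ whose product divides $x_jw$. By Lemma~\ref{key},
\[
k\tau\leq\sum_tu_t(A)\leq w(A)+1\leq k\tau.
\]
Thus all $u_t$ lie in $B$, and $\bar w+\varepsilon_j=\sum_t\bar u_t$. The row space of $M_A$ therefore contains all $\varepsilon_i-\varepsilon_j$ and a vector with nonzero coordinate sum, so it is $\mathbb{Q}^A$.

(b)$\Rightarrow$(c): Here $\tau\geq1$, and $\Gamma$ is connected by (\ref{rank}). If $|A|=1$, then $P_A$ is a minimal prime of $I$. Otherwise let $F_1,\ldots,F_k$ be the $k=|A|-1$ edges of a spanning tree of $\Gamma$. There are monomials $y_t$ with $y_tP_{F_t}\subset I$ and $y_t(A)=\tau-1$. Take $z$ from Lemma~\ref{glue} and put $w=zy_1\cdots y_k$. Then $wP_A\subset I^k$ and $w(A)\leq k-1+k(\tau-1)<k\tau$. By Lemma~\ref{key}, $I^k:w=P_A$.

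(c)$\Rightarrow$(a) follows from Theorem~\ref{main}.
\end{proof}

\section{Transversal polymatroidal ideals}

Let $I=P_{F_1}\cdots P_{F_r}$ with non-empty sets $F_t\subset[n]$, and let $G_I$ be their intersection graph. Such an ideal is called {\em transversal}. Each factor is polymatroidal, and
\[
\tau_I(A)=|\{t : F_t\subset A\}|.
\]
For a tree $\mathcal T$ in $G_I$, possibly a single vertex, let $P_{\mathcal T}$ be the sum of the $P_{F_t}$ over its vertices $t$. The next result is \cite[Corollary 3.6 and Theorem 3.7]{HRV}. Products of arbitrary ideals of linear forms are treated in \cite{CH} and \cite{CT}.

\begin{Theorem}
\label{transversal}
For every $k\geq1$,
\[
\Ass(I^k)=\{P_{\mathcal T} : \mathcal T\text{ is a tree in }G_I\}.
\]
In particular $\astab(I)=1$ and $\Ass^\infty(I)=\Ass(I)$.
\end{Theorem}

\begin{proof}
Let $\mathcal T$ be a tree with $q$ vertices, write $P_{\mathcal T}=P_A$, and let $J$ be the product of the corresponding $q$ factors of $I$. Since $\tau_J(A)=q$, Lemmas~\ref{glue} and~\ref{key} give $P_A\in\Ass(J)$. By Theorem~\ref{main}, $P_A\in\Ass(I^k)$.

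Conversely, let $P_A=I^k:w$ with $w$ a monomial. Then $w(A)<k\tau_I(A)$ by Lemma~\ref{key}, so $\{t : F_t\subset A\}$ is non-empty. Choose a component of the subgraph of $G_I$ induced on this set. Let $C$ be the union of its sets $F_t$, and put $D=A\setminus C$. Every $F_t\subset A$ lies in $C$ or in $D$, so $\tau_I(A)=\tau_I(C)+\tau_I(D)$. Suppose that there is $j\in D$. Then $x_jw\in I^k$ gives $w(C)\geq k\tau_I(C)$. In the same way an element of $C$ gives $w(D)\geq k\tau_I(D)$. Adding these inequalities contradicts $w(A)<k\tau_I(A)$. Hence $A=C$, and $P_A=P_{\mathcal T}$ for a spanning tree $\mathcal T$ of the chosen component.
\end{proof}

If $P_{\mathcal T}=P_{[n]}$, then every vertex of $G_I$ lies in $\mathcal T$ or is adjacent to it. So $P_{[n]}$ is associated to $I$ exactly when the $F_t$ cover $[n]$ and $G_I$ is connected, which is \cite[Theorem 3.3]{HRV}. Theorem~\ref{transversal} and Corollary~\ref{decomposition} also give the irredundant primary decomposition of $I^k$ in \cite[Corollary 3.10]{HRV}.

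\section{Powers of Veronese type ideals}

Let $d,a_1,\ldots,a_n$ be positive integers with $s=\sum_ia_i-d\geq0$. The ideal of {\em Veronese type} $I=I_{d;a_1,\ldots,a_n}$ is generated by the monomials $u$ of degree $d$ with $u(i)\leq a_i$ for all $i$. Nothing is lost by excluding $a_i=0$, since the variable $x_i$ could then be omitted. For $k=1$ the criterion below is due to Vladoiu \cite[Proposition 3.1]{Vl}. Its consequences for powers are \cite[Proposition 4.3 and Corollary 4.6]{HRV}.

\begin{Theorem}
\label{veronese}
For non-empty $A\subset[n]$ and $k\geq1$,
\[
P_A\in\Ass(I^k)\quad\Longleftrightarrow\quad I\subset P_A\ \text{ and }\ |A|\leq ks+1.
\]
If $s=0$, then $\astab(I)=1$. If $s>0$, then $\Ass^\infty(I)$ consists of all monomial primes $P_A\supset I$, such a prime first occurs for $k=\max\{1,\lceil(|A|-1)/s\rceil\}$, and
\[
\astab(I)=\max\{1,\lceil(n-1)/s\rceil\}.
\]
\end{Theorem}

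\begin{proof}
First, $I^k=I_{kd;ka_1,\ldots,ka_n}$. The inclusion $\subset$ is clear. For the other one, list the $kd$ variables of a generator on the right, with equal variables adjacent, and group them by their position modulo $k$. This gives $k$ generators of $I$.

For a monomial $w$ put $c_i=\max\{ka_i-w(i),0\}$. Then $w\in I^k$ if and only if $\sum_i\min\{w(i),ka_i\}\geq kd$, that is, $\sum_ic_i\leq ks$. Multiplying $w$ by $x_i$ lowers $\sum_ic_i$ by one if $c_i>0$, and changes no $c_j$ otherwise. Hence $I^k:w=P_A$ if and only if
\[
\sum_ic_i=ks+1\quad\text{and}\quad A=\{i : c_i>0\}.
\]
All integer vectors with $0\leq c_i\leq ka_i$ occur, so such a $w$ exists if and only if
\[
|A|\leq ks+1\leq k\sum_{i\in A}a_i.
\]
The second inequality says that $\sum_{i\in A}a_i>s$. This is equivalent to $\sum_{i\notin A}a_i<d$, and so to $I\subset P_A$. The criterion is proved. The other assertions follow by solving $|A|\leq ks+1$ for $k$, the largest admissible set being $A=[n]$.
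\end{proof}

\begin{Example}
For $I=I_{2;1,1,1}=(x_1x_2,x_1x_3,x_2x_3)$ we have $s=1$, so the maximal ideal $P_{[3]}$ first occurs in $\Ass(I^2)$. Indeed $P_{[3]}=I^2:x_1x_2x_3$, and $\deg x_1x_2x_3=3<4=\tau_{I^2}([3])$, as Lemma~\ref{key} requires. The proof of Theorem~\ref{main} then gives $P_{[3]}=I^k:(x_1x_2)^{k-1}x_3$ for all $k\geq2$.
\end{Example}

\begin{thebibliography}{99}

\bibitem{Br} M. Brodmann, Asymptotic stability of $\Ass(M/I^nM)$, Proc. Amer. Math. Soc. {\bf 74} (1979), 16--18.

\bibitem{CH} A. Conca and J. Herzog, Castelnuovo--Mumford regularity of products of ideals, Collect. Math. {\bf 54} (2003), 137--152.

\bibitem{CT} A. Conca and M. C. Tsakiris, Resolution of ideals associated to subspace arrangements, arXiv:1910.01955.

\bibitem{Ed} J. Edmonds, Lehman's switching game and a theorem of Tutte and Nash-Williams, J. Res. Nat. Bur. Standards {\bf 69B} (1965), 73--77.

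\bibitem{HH} J. Herzog and T. Hibi, Monomial Ideals, Graduate Texts in Mathematics {\bf 260}, Springer, 2011.

\bibitem{HQ} J. Herzog and A. A. Qureshi, Persistence and stability properties of powers of ideals, J. Pure Appl. Algebra {\bf 219} (2015), 530--542; arXiv:1208.4684.

\bibitem{HRV} J. Herzog, A. Rauf and M. Vladoiu, The stable set of associated prime ideals of a polymatroidal ideal, J. Algebraic Combin. {\bf 37} (2013), 289--312; arXiv:1109.5834.

\bibitem{HV} J. Herzog and M. Vladoiu, Monomial ideals with primary components given by powers of monomial prime ideals, Electron. J. Combin. {\bf 21}(1) (2014), P1.69; arXiv:1310.3409.

\bibitem{MMV} J. Mart\'{\i}nez-Bernal, S. Morey and R. H. Villarreal, Associated primes of powers of edge ideals, Collect. Math. {\bf 63} (2012), 361--374.

\bibitem{Ra} L. J. Ratliff, Jr., On prime divisors of $I^n$, $n$ large, Michigan Math. J. {\bf 23} (1976), 337--352.

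\bibitem{Vi} R. H. Villarreal, Rees cones and monomial rings of matroids, Linear Algebra Appl. {\bf 428} (2008), 2933--2940.

\bibitem{Vl} M. Vladoiu, Equidimensional and unmixed ideals of Veronese type, Comm. Algebra {\bf 36} (2008), 3378--3392.

\end{thebibliography}

\end{document}
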